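\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem*{dfnintro}{Definition}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}

\title[Rational curves with multiple points]{Rational curves with multiple points:\\ free classes on blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

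\begin{abstract}
We give a numerical criterion for a curve class on the blow-up of $\PP^n$ in general points to contain a free rational curve. It is complete for $n=3,4$. In higher dimension it is complete apart from one parity class in a bounded range for the number of points. In even dimension it determines the classes of all rational curves with normal bundle $\cO(i)^{n-1}$, $i\geq0$. The proof moves the points onto an elliptic normal curve and controls limits of curves with a log symplectic form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When is there a rational curve of degree $d$ in $\PP^n$ with multiplicities $m_1,\dots,m_s$ at $s$ general points? For simple points this interpolation problem is solved \cite{Sac}\cite{Ran}, even in higher genus \cite{LV}. With multiple points it is related to Gromov-Witten invariants of blow-ups \cite{Gat} and to their birational geometry \cite{DO}\cite{DM1}. We treat curves that can be made to pass through one further general point. These are the \emph{free} curves on the blow-up $X$ of the $s$ points, that is, the non-constant maps $f:\PP^1\to X$ with $f^*T_X$ globally generated.

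We work over $\CC$ and assume $n\geq3$. We write a curve class as $\beta=(d;m_1,\dots,m_s)$, where $d=H\cdot\beta$ and $m_i=E_i\cdot\beta$, and we append or delete zeros as needed. The class is \emph{free} if it contains a free curve for general points. Freeness is invariant under \emph{Cremona equivalence}, which is generated by permutations and the standard Cremona transformation (\S\ref{S:cremona}).

\begin{dfnintro}
The \emph{excess} of $\beta$ is $\eps=m_1+\dots+m_s-d$. Put
\[ \kappa_i=2(d-m_1-\dots-m_i)-(n-1-i)\eps, \]
so that $\kappa:=\kappa_0=-K_X\cdot\beta$. We call $\beta$ \emph{reduced} if $d\geq1$, $m_1\geq\dots\geq m_s\geq0$ and $d\geq m_1+\dots+m_{n+1}$. A reduced class is \emph{admissible} if $\eps\leq0$, or if $\kappa_i\geq2$ for $0\leq i\leq n-2$.
\end{dfnintro}

\begin{thmintro}\label{thm:main}
\begin{enumerate}[(a)]
\item Every free class is Cremona equivalent to a reduced class. Every free reduced class is admissible.
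\item Let $\beta$ be admissible with exactly $s$ non-zero multiplicities. Then $\beta$ is free, except possibly when $\eps\geq3$ is odd and $n+4\leq s<\frac{3n}{2}+2$.
\item In these remaining cases $\beta$ is free if $\kappa_i\geq n+1-i$ for $0\leq i\leq n-2$.
\end{enumerate}
\end{thmintro}

For $n=3,4$ the range in (b) is empty, so the theorem classifies all free classes. For $n\geq5$ we do not know whether the exception is needed. Part (c) says that it costs at most one simple point. It does not affect the following consequences.

\begin{corintro}\label{cor:icurves}
Let $n$ be even or $n=3$, and let $i\geq0$. For general points, $\beta$ is the class of an immersed rational curve with normal bundle $\cO(i)^{n-1}$ if and only if $\kappa=2+i(n-1)$ and the class $(d;m_1,\dots,m_s,1^i)$ is Cremona equivalent to $(1;1)$ or to a reduced class with $2m_1\leq\eps$. For $i\geq1$ the curve can be chosen smooth.
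\end{corintro}

\begin{corintro}\label{cor:sat}
For every $n$, if a positive multiple of $\beta$ is free, then $2\beta$ is free.
\end{corintro}

\begin{remintro}
Smooth rational curves with normal bundle $\cO(i)^{n-1}$, $|i|\leq 1$, are the $(i)$-curves of Dumitrescu and Miranda, who ask which numerical classes they realize \cite[\S3.1]{DM1}. They obtain classification results when $X$ is a Mori dream space, so for at most $n+4$ points, and they characterize the Cremona images of lines \cite{DM1}\cite{DM2}. Projections appear as obstructions in \cite{DM2}, and part (a) is elementary. The new content is existence, with no bound on the multiplicities or the number of points.
\end{remintro}

We fill the admissible region by adding one root at a time. As on surfaces \cite{AB}, this is done by specializing $X$ and attaching $(-2)$-curves. In higher dimension a free curve could break, under this specialization, into pieces of negative anticanonical degree. We rule this out with the following theorem.

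\begin{dfnintro}
A \emph{log symplectic variety} $(W,D,\omega)$ is a smooth projective variety with a simple normal crossing divisor and a non-degenerate form $\omega\in H^0(\Omega^2_W(\log D))$. In a \emph{family} $(\cW,D,\omega)\to\Delta$ all of these conditions hold relative to $\Delta$.
\end{dfnintro}

\begin{thmintro}\label{thm:spec}
Let $\cW\to\Delta$ be a family of log symplectic varieties over a smooth connected curve. Suppose some fibre contains a free curve $C$. Then every fibre $W_0$ contains a free curve $C'$ and rational curves $R_1,\dots,R_a$ disjoint from $D$, with $a\geq0$, such that $C$ and $C'+\sum R_j$ have the same degree on every line bundle on $\cW$.
\end{thmintro}

\section{Preliminaries}

\subsection{Free curves}

We use the following facts from \cite[II.3]{Kol}. A free curve has anticanonical degree at least $2$ and deforms with the ambient variety. Its general deformation avoids a given subset of codimension $2$ and is transverse to a given reduced divisor. The general member of a dominant family of rational curves is free.

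Write $X_p$ for the blow-up in a tuple $p$ of distinct points. By the above, $\beta$ is free as soon as one $X_p$ contains a free curve of class $\beta$.

\begin{lem}\label{lem:glue}
The classes of free curves on a fixed $X_p$ are closed under sums, and under lowering a positive multiplicity by one.
\end{lem}

\begin{proof}
Attach to a free curve either a second free curve or a line in $E_i$. The restriction of $T_X$ to this line is $\cO(2)\oplus\cO(1)^{n-2}\oplus\cO(-1)$. In both cases the pull-back of $T_X$ to the union has $H^1=0$. So the space of stable maps is smooth at the union, and its general member has smooth domain. This family is dominant, because the first curve moves in a dominant family.
\end{proof}

\subsection{Cremona transformations and projections}\label{S:cremona}

Assume $s\geq n+2$. Define roots and linear forms by
\begin{align*}
\alpha_0&=(n-1;1^{n+1},0,\dots,0), & c_0(\beta)&=d-m_1-\dots-m_{n+1},\\
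\alpha_i&=(0;0^{i-1},-1,1,0,\dots,0), & c_i(\beta)&=m_i-m_{i+1}\qquad(1\leq i<s).
\end{align*}
Then $(-c_i(\alpha_j))$ is the Cartan matrix of the tree formed by the path $1,\dots,s-1$ with a vertex $0$ attached to $n+1$. The reflections $\beta\mapsto\beta+c_j(\beta)\alpha_j$ generate the Weyl group, and its orbits are the Cremona equivalence classes. For $j>0$ the reflection swaps two points. For $j=0$ it is induced by the standard Cremona transformation based at $p_1,\dots,p_{n+1}$, which is an isomorphism in codimension one $X_p\dashrightarrow X_{p'}$ (see \cite{DO}, \cite[\S2.2]{DM1}). So the Weyl group preserves $\kappa$ and freeness.

\begin{lem}\label{lem:proj}
Let $\beta$ be free, $i\leq n-2$ and $d>m_1+\dots+m_i$. Then the class $(d-m_1-\dots-m_i;m_{i+1},\dots,m_s)$ is free in dimension $n-i$. Its anticanonical degree is $\kappa_i$.
\end{lem}

\begin{proof}
Project from the span of $p_1,\dots,p_i$. A general free curve avoids the strict transforms of this span and of its joins with the other $p_j$, since they have codimension at least $2$. So its image has the stated class, and it moves in a dominant family.
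\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
A free class has $d\geq1$ and all $m_i\geq0$. So an ordered class of least degree in its orbit is reduced. If $\beta$ is reduced and $\eps>0$, then $m_{n+2}>0$. Hence $d>m_1+\dots+m_i$ for $i\leq n-2$, and Lemma \ref{lem:proj} gives $\kappa_i\geq2$.
\end{proof}

\subsection{Root strings}

The next lemma is the argument of \cite[Proposition 11.2]{Kac}.

\begin{lem}\label{lem:kac}
Let $\mathcal R$ be a set of classes such that $\mu\in\mathcal R$ and $c_j(\mu)>0$ imply $\mu+\alpha_j\in\mathcal R$. Let $\lambda\in\mathcal R$ and $\beta=\lambda+\sum k_j\alpha_j$ be reduced, with integers $k_j\geq0$. Suppose that each connected component of $\{j:k_j>0\}$ is a Dynkin diagram or contains a vertex with $c_j(\lambda)>0$. Then $\beta\in\mathcal R$.
\end{lem}

\begin{proof}
Choose $\mu=\lambda+\sum v_j\alpha_j\in\mathcal R$ with $0\leq v_j\leq k_j$ and $\sum v_j$ maximal. Suppose $\mu\neq\beta$. Let $J$ be a component of $\{j:v_j<k_j\}$, with Cartan matrix $A$. Restrict $v$ and $u=k-v$ to $J$. For $j\in J$ we have $c_j(\mu)\leq0\leq c_j(\beta)$. This gives $Au\leq0$, so $J$ is not Dynkin. It also gives $Av\geq b$, where $b_j\geq0$ is the sum of $c_j(\lambda)$ and the $k_i$ at neighbours $i\notin J$ of $j$. Now $0\geq v\cdot Au=u\cdot Av\geq u\cdot b$, so $b=0$. Thus $J$ is a component of $\{j:k_j>0\}$ that violates the hypothesis.
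\end{proof}

\section{Limits of curves on log symplectic varieties}

In this section we prove Theorem \ref{thm:spec}. The fibres have dimension $n=2k$, and $D$ is anticanonical on each of them. As in the curve counts of Keel and Yu \cite{KY}, we fix the marked domain and the image of one point.

\subsection{Two forms on each component}\label{S:setup}

Let $\Delta$ be a disc with coordinate $t$, let $B\subset\CC^n$ be a ball, and let $z$ be the coordinate on $\PP^1$. We consider maps $f:\PP^1\times B\times\Delta\dashrightarrow\cW$ over $\Delta$, obtained by restricting an algebraic family, with the following properties.
\begin{enumerate}[(i)]
\item For $t\neq0$ the map is holomorphic, and $f^{-1}(D)$ is the union of the \emph{marks} $z=a_1,\dots,z=a_\kappa$. Here the $a_i:B\to\CC^*$ are holomorphic with distinct values.
\item The map $f(0,b,t)$ extends to $t=0$, where it is an open embedding $B\to W_0\setminus D$.
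\end{enumerate}

We make a base change in $t$ and replace $B$ by a small general ball. Stable reduction of the graphs then gives a family of nodal curves on which $f$ is holomorphic, and in which the marks and the section $z=0$ are disjoint and avoid the nodes. After inserting components, each node has equation $xy=t$. Over $t=0$ we get a tree of components $F\cong\PP^1\times B$, rooted at the original component $F_0$. A \emph{branch} is a connected component of this tree with the root removed. A branch contains at most one of the $\kappa+1$ sections. We call $F$ \emph{contracted} if $f$ is constant on the fibres of $F\to B$.

The relative form $f^*\omega$ restricts to a $2$-form $\Omega_F$ on $F$. Locally on $\cW$, lift $\omega$ to an absolute logarithmic form $\tilde\omega$, and let $\Theta_F$ be the residue of $f^*\tilde\omega$ along $F$. Two lifts differ by a multiple of $dt=t\dlog t$, so $\Theta_F$ is a well-defined $1$-form. Both forms have logarithmic poles, and only at nodes and marks. The residues of such a form sum to zero on $B$, and a form without poles is pulled back from $B$.

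At a node between $F=\{y=0\}$ and $F'=\{x=0\}$ write
\[ f^*\tilde\omega=e\dlog x\wedge\dlog y+\dlog x\wedge\phi+\dlog y\wedge\psi+\chi, \]
where $\phi,\psi,\chi$ involve only differentials from $B$. The relative form is $\dlog x\wedge(\phi-\psi)+\chi$. Also $\Theta_F=\psi-e\dlog x$ and $\Theta_{F'}=\phi+e\dlog y$. This gives two rules.
\begin{enumerate}
\item[(N1)] If $\Omega_F$ has residue $r$ at the node, then $\Omega_{F'}$ has residue $-r$. The two forms have the same restriction to the node modulo $r$.
\item[(N2)] The residues of $\Theta_F$ and $\Theta_{F'}$ are opposite. If they vanish, then $\Theta_{F'}-\Theta_F=r$ on the node.
\end{enumerate}

Now take a general point of $F$. Let $V$ be the fibre of $T_{W_0}(-\log D)$ at its image, a symplectic vector space. If $w_j$ are local equations of the components of $D$, then $f^*w_j=t^{o_j}u_j$ with units $u_j$. Put $o=\sum o_jw_j\partial_{w_j}\in V$. The logarithmic differential $df:TF\to V$ sends $\dlog w_j$ to $\dlog u_j$ on covectors, and
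\begin{equation}\label{eq:forms}
\Omega_F=df^*\omega,\qquad \Theta_F=df^*\omega(o,\cdot).
\end{equation}
Let $I\subset V$ be the image of $df$. Let $\xi\neq0$ be tangent to the fibre $\PP^1$. We have $o\neq0$ exactly when $f(F)\subset D$. The vector $o$ maps to zero in $T_{W_0}$, so
\begin{equation}\label{eq:contr}
F\text{ is contracted if }df(\xi)\in\CC o.
\end{equation}
In particular $F$ is contracted if $\Omega_F$ is the pull-back of a non-degenerate form on $B$. Indeed, then $I=V$ and $df(\xi)\in I^\perp=0$.

\subsection{The limit curve}

\begin{lem}\label{lem:zero}
A branch attached at $z=0$ is contracted. So $f$ is holomorphic near $z=0$ on $\PP^1\times B\times\Delta$, and $\Omega_{F_0}$ restricts to a non-degenerate form $\chi_0$ on $z=0$.
\end{lem}

\begin{proof}
The branch contains no mark. Working inwards from its leaves, (N1) shows that all residues vanish and all $\Omega_F$ are pulled back from the same form on $B$. The branch contains the section $z=0$, so this form is non-degenerate by (ii).
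\end{proof}

\begin{prop}\label{prop:limit}
Suppose the $a_i$ are constant. Then every branch containing a mark is contracted, and so is every component that maps into $D$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zero} the root does not map into $D$. So
\[ \Theta_{F_0}=0,\qquad \Omega_{F_0}=\sum_i\dlog(z-a_i)\wedge h_i+\chi_0, \]
with $1$-forms $h_i$ on $B$ and $\chi_0$ non-degenerate. Each branch has at most one mark. So (N2) and the residue theorem show that no $\Theta_F$ has a pole.

Consider a branch without marks, attached at $z=c(b)$. By (N1) and (N2) its components have $\Theta_F=0$, and $\Omega_F$ is pulled back from
\[ \chi_0+dc\wedge\sum_i\frac{h_i}{c-a_i}. \]
This form has rank at least $n-2$. If $o\neq0$, then $I\subset o^\perp$ by \eqref{eq:forms}, and the rank bound gives $I+\CC o=o^\perp$. The vector $df(\xi)$ is orthogonal to $I$ and to $o$. So it lies in $\CC o$, and $F$ is contracted.

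Now consider the branch containing the mark $a_i$, and put $h=h_i$. If $h=0$, then all $\Omega_F$ equal $\chi_0$ and the branch is contracted. Assume $h\neq0$, and call the path from the root to the mark the \emph{spine}. By (N1),
\[ \Omega_F=\begin{cases}\dlog z_F\wedge h+\chi_F&\text{on the spine,}\\ \chi_F&\text{off the spine.}\end{cases} \]
Here $z_F$ is a fibre coordinate and $\chi_F$ is a form on $B$ with $\chi_F\equiv\chi_0$ modulo $h$. Hence
\begin{equation}\label{eq:rank}
h\wedge\chi_F^{k-1}=h\wedge\chi_0^{k-1}\neq0.
\end{equation}
By (N2) we have $\Theta_F=\delta h$, where $\delta\geq1$ is the number of nodes of the spine between $F_0$ and $F$.

If $F$ is on the spine, then $\Omega_F$ has rank $n$ by \eqref{eq:rank}, so $I=V$. The form $\Omega_F(\xi,\cdot)$ is a multiple of $h=\Theta_F/\delta$. So $df(\xi)\in\CC o$ by \eqref{eq:forms}.

If $F$ is off the spine, suppose $v=df(\xi)\neq0$. Then $v\in I\subset v^\perp$. Since $\chi_F$ has rank at least $n-2$, we get $I=v^\perp$ and $\chi_F^k=0$. Now $\omega(o,v)=\Theta_F(\xi)=0$, so $o=df(\zeta)$ for some $\zeta$. Then $\delta h=\iota_\zeta\chi_F$, and
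\[ k\delta\,h\wedge\chi_F^{k-1}=\iota_\zeta(\chi_F^k)=0. \]
This contradicts \eqref{eq:rank}. So $F$ is contracted in both cases.
\end{proof}

\subsection{Fixing the marks}

\begin{lem}\label{lem:marks}
Let $W$ be log symplectic. Let $\mathcal H$ be a component of $\Hom(\PP^1,W)$ whose general member is free, of anticanonical degree $\kappa$. Then
\[ \mathcal H\dashrightarrow W\times\Sym^\kappa\PP^1,\qquad f\mapsto(f(0),f^*D) \]
is generically finite and dominant.
\end{lem}

\begin{proof}
Both sides have dimension $n+\kappa$. Suppose the general fibre has positive dimension. Through a general point of the image choose a subvariety $Z$ of the image that is dominant and generically finite over $W$. Choose a subvariety of $\mathcal H$ fibred in curves over $Z$. After shrinking $Z$, complete these to smooth projective curves $T$.

Each map $\PP^1\times T\dashrightarrow W$ is constant on $\{0\}\times T$ but varies with $T$. By the rigidity lemma \cite[Lemma 1.6]{KM} it is undefined at some point $(0,t_0)$. These points $t_0$ sweep out a divisor dominating $Z$. Near a general point of this divisor we are in the situation of \S\ref{S:setup}, with $B\subset Z$ and $\cW=W\times\Delta$. This contradicts Lemma \ref{lem:zero}, since a base change does not remove the indeterminacy.
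\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $\kappa=D\cdot C$ and choose general $a_1,\dots,a_\kappa\in\CC^*$. By Lemma \ref{lem:marks} there is a variety $M$ of deformations $f$ of $C$ in the fibres, with $f^*D=\sum a_i$, such that $f\mapsto f(0)$ is dominant and generically finite over $\cW$. Normalize $\cW$ in the function field of $M$, and take a general point of a divisor over $W_0$. After a base change in $t$ we are in the situation of Proposition \ref{prop:limit}.

Take the limit curve over a general $b\in B$. Its root $C'$ is not contained in $D$. It meets $D$ at every $a_i$, because the marked branches are contracted. So $D\cdot C'\geq\kappa$. It is free by (ii). The other non-contracted components are not contained in $D$, and the total degree is $\kappa$. So they are disjoint from $D$.
\end{proof}

\section{Points on an elliptic normal curve}

In this section $n=2k\geq4$. Let $\Gamma\subset\PP^n$ be an elliptic curve embedded by a complete linear system $|L|$ of degree $n+1$. All such $L$ are translates of each other, so the choice of $L$ does not matter.

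\begin{dfn}
A class is \emph{$\Gamma$-free} if it contains a free curve on $X_p$ for some, and hence for a general, tuple $p$ of distinct points of $\Gamma$.
\end{dfn}

\begin{lem}\label{lem:weyl}
The set of $\Gamma$-free classes is invariant under the Weyl group.
\end{lem}

\begin{proof}
Take $p_1,\dots,p_{n+1}$ as coordinate points. The hyperplane $x_i=0$ meets $\Gamma$ in the other $n$ coordinate points and in $p_i'=p_i+\tau$, where $\tau=L-\sum_{j\leq n+1}p_j\in\operatorname{Pic}^0(\Gamma)$. On $\Gamma$ the Cremona transformation $(1/x_i)$ is given by sections of $L'=L+(n-1)\tau$ with divisors $p_i+\sum_{j\neq i}p_j'$. So it embeds $\Gamma$ by $|L'|$ and sends the $p'_i$ to the coordinate points. Put $p'_i=p_i$ for $i>n+1$. The map $(L,p)\mapsto(L',p')$ is an involution, so it takes general configurations on $\Gamma$ to general ones.
\end{proof}

\subsection{A log symplectic model}

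Let $S_j$ be the secant variety swept out by the spans of $j$ points of $\Gamma$, for $1\leq j\leq k$. It has codimension $q_j=2(k-j)+1$, and $S_k$ is a hypersurface of degree $n+1$. We use three known results.
\begin{enumerate}
\item[(S1)] The singular locus of $S_j$ is $S_{j-1}$. Blow up $S_1$ and then the strict transforms of $S_2,\dots,S_{k-1}$ in turn. This gives a smooth variety $W$. The exceptional divisors $D_1,\dots,D_{k-1}$ and the strict transform $D_k$ of $S_k$ form a simple normal crossing divisor $D$ (\cite[\S2]{Ber}, see also \cite[\S3]{SY}, \cite[\S1]{CKS}).
\item[(S2)] At a general point of $S_j$, $j<k$, the projectivized normal cone of $S_k$ along $S_j$ is the secant hypersurface, of degree $q_j$, of an elliptic normal curve in $\PP^{q_j-1}$ (\cite[Theorem 3.2]{ENP}).
\item[(S3)] There is a Poisson structure $\pi$ on $\PP^n$ such that $\pi^k$ has divisor $S_k$ (\cite{FO}, see \cite[\S8]{GP}, \cite{CKS}).
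\end{enumerate}
Let $\rho:D_1\to\Gamma$ be the projection. The next proof uses Polishchuk's method for blowing up Poisson structures \cite{Pol}.

\begin{prop}\label{prop:model}
The form $\omega=\pi^{-1}$ makes $(W,D)$ log symplectic. Its residue along $D_1$ is $\rho^*\eta$ for a rational $1$-form $\eta\neq0$ on $\Gamma$.
\end{prop}

\begin{proof}
Hamiltonian vector fields preserve $S_k$, and so every $S_j$ by (S1). Work near a general point of $S_j$, $j<k$, with ideal $\mathcal I$. Then $\{\mathcal I,\cO\}\subset\mathcal I$. A Hamiltonian vector field that vanishes on $S_j$ acts linearly on the normal space and preserves the cone in (S2). It therefore preserves an elliptic normal curve, whose projective automorphism group is finite. So it acts by a scalar.

Apply this to $y\in\mathcal I\setminus\mathcal I^2$. We get $\{y,y'\}\equiv\mu y'$ modulo $\mathcal I^2$ for all $y'\in\mathcal I$. Taking $y'=y$ gives $\mu=0$, so $\{\mathcal I,\mathcal I\}\subset\mathcal I^2$. Let $y_a$ be normal coordinates and $u$ any function. Then $\{y_a,y_b\}/y_ay_b$ and $\{u,y_a\}/y_a$ are regular at the generic point of $D_j$. So $\pi$ is a section of $\bigwedge^2T_W(-\log D)$ there. The same holds along $D_k$, and hence everywhere.

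For $j<k$, the multiplicity of $S_k$ along $S_j$ is $q_j$ and the discrepancy of $D_j$ is $q_j-1$. So $\pi^k$ has divisor $D$ as a section of $-K_W$. This is the non-degeneracy.

Finally, let $u$ be a rational function that is non-constant on $\Gamma$. Its Hamiltonian vector field vanishes on $\Gamma$, so $\{u,y\}\equiv\mu y$ for a rational function $\mu$ on $\Gamma$. Along $D_1=\{w=0\}$ this vector field is $\mu\,w\partial_w$. Contracting with $\omega$ shows that the residue is $\pm du/\mu$.
\end{proof}

Let $\Gamma^\circ\subset\Gamma$ be a dense open set on which $\eta$ is regular and non-zero, (S2) holds, and $\rho$ is smooth on every stratum of $D$ in $D_1$. For $p\in(\Gamma^\circ)^s$ blow up $\rho^{-1}(p_1),\dots,\rho^{-1}(p_s)$ in turn, each taken in the strict transform of $D_1$. The resulting varieties $W_p$ form a smooth family over $(\Gamma^\circ)^s$, even where points coincide. Write $D$ for the strict transform of the boundary, and $E_i$ for the total transform of the $i$-th exceptional divisor.

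This is a family of log symplectic varieties (compare \cite[Proposition 2.7]{GL}). Indeed, near a general point of a centre $\{w=u=0\}$ the polar part of $\omega$ is $\dlog w\wedge g(u)du$. It keeps this shape under $w=uw'$, and $K+D$ is preserved by pull-back.

Suppose the points are distinct. Then $E_i$ defines the same valuation as the blow-up of $p_i\in\PP^n$. So $W_p\dashrightarrow X_p$ contracts only $D_1,\dots,D_{k-1}$, and its inverse contracts no divisor. Free curves of class $\beta$ on $X_p$ therefore correspond, after a general deformation, to free curves on $W_p$ with the same degrees on $H$ and the $E_i$ and with degree $0$ on $D_1,\dots,D_{k-1}$. We say that these also have class $\beta$.

\subsection{Colliding two points}

Let $p_1=p_2$, with the other points distinct. Then $E_1=\Pi+E_2$, where $\Pi$ is a $\PP^1$-bundle over $\rho^{-1}(p_1)$. Its fibres $R$ have class $\alpha_1$, and $\Pi\cdot R=-2$.

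\begin{lem}\label{lem:complete}
For very general $p$ with $p_1=p_2$, every rational curve on $W_p$ that is disjoint from $D$ is a fibre of $\Pi$.
\end{lem}

\begin{proof}
Suppose first that the curve lies over some $\rho^{-1}(p_i)$. The complement of $D_2\cup\dots\cup D_k$ in $\rho^{-1}(p_i)$ is affine by (S2). So the curve is contracted in $W$. Since it avoids $D_1$, it is a fibre of $\Pi$.

If other curves exist for very general $p$, they give a family $g:\PP^1\times T\to W$ of curves not contained in $D$, with $T$ dominating $\{p_1=p_2\}$. These curves meet $D\subset W$, since $W\setminus D=\PP^n\setminus S_k$ is affine. They meet it only in the fibres $\rho^{-1}(p_i)$, away from the other $D_j$. The residue theorem for $g^*\omega$ gives
\[ \sum_{i=2}^s\mu_i\,p_i^*\eta=0\quad\text{on }T, \]
where the intersection multiplicities $\mu_i\geq0$ are not all zero. But $p_2,\dots,p_s$ vary independently, so this is impossible.
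\end{proof}

\section{The admissible region}

Until \S\ref{S:end} we keep the assumption that $n\geq4$ is even.

\subsection{Induction step}

\begin{prop}\label{prop:step}
If $\beta$ is $\Gamma$-free and $c_j(\beta)>0$, then $\beta+\alpha_j$ is $\Gamma$-free.
\end{prop}

\begin{proof}
All simple roots are conjugate, so by Lemma \ref{lem:weyl} we may assume $j=1$. Restrict the family $W_p$ to a smooth curve $\Delta$ through a general tuple and a tuple as in Lemma \ref{lem:complete}. Let $W_0$ be the fibre over the latter. By Theorem \ref{thm:spec}, $W_0$ contains a free curve $C'$ of class $\beta-a\alpha_1$ with $a\geq0$. We have
\[ \Pi\cdot C'=c_1(\beta)+2a\geq a+1. \]
Deform $C'$ to be transverse to $\Pi$, and attach fibres of $\Pi$ at $a+1$ of the intersection points. This gives a stable map $g$ of class $\beta+\alpha_1$.

Consider the union of one attached fibre and a small disc in $C'$ around the node. Its boundary avoids $\Pi$, and its intersection number with $\Pi$ is $-2+1=-1$. So any small deformation of it inside $W_0$ has a component in $\Pi$, and the node persists. Thus the deformations of $g$ inside $W_0$ are given by the deformations of $C'$. They form an irreducible germ of dimension $\kappa+n-3$ whose curves dominate $W_0$.

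The total space $\cW$ is smooth of dimension $n+1$. So a component of the space of stable maps to $\cW$ through $g$ has dimension at least $\kappa+n-2$. It therefore dominates $\Delta$ and contains the germ above. Its general member is irreducible, since a persisting node would cut off a curve of class $\alpha_1$, and there is none when $p_1\neq p_2$. Its curves sweep out an irreducible variety strictly containing $W_0$, which must be $\cW$. So a general fibre contains a free curve of class $\beta+\alpha_1$.
\end{proof}

\subsection{The base cases}

The multiples of the class $\ell=(1;1)$ of a line through $p_1$ are $\Gamma$-free. Adding roots preserves the parity of $\eps$, so we also need base cases of odd excess.

\begin{lem}\label{lem:base}
Let $\beta$ have excess $3$ and $s\geq n+4$ non-zero multiplicities, of which exactly $r$ exceed $1$. If $2s+r\geq3n+5$, then $\beta$ is $\Gamma$-free.
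\end{lem}

\begin{proof}
Choose a line bundle $N$ of degree $\nu=s-n-1$ on $\Gamma$, two general sections $\sigma,\sigma'$, and then general points $p_1,\dots,p_s$. Embed $\Gamma$ by $L=\cO(\sum p_i)\otimes N^{-1}$. By the residue theorem, the linear relations among the $p_i$ are given by the values of the sections of $N$.

List vectors $v_1,\dots,v_{d+3}\in\CC^{n+1}$, with a block of $m_i$ copies of a lift of each $p_i$. Let $K\subset\CC^{d+3}$ be their space of relations. Summing over blocks maps $K$ onto $H^0(N)$. Lift $\sigma,\sigma'$ to general $u,u'\in K$. Then the numbers $z_j=u'_j/u_j$ are finite, non-zero and distinct. Put
\[ x(z)=\sum_j\frac{u_jv_j}{z-z_j}. \]
Since $u,u'\in K$, we have $x(z)=O(z^{-3})$ at infinity. So $x$ defines a rational curve of degree at most $d$ that passes through $[v_j]$ at $z_j$.

We show that these curves dominate $\PP^n$ as $u,u'$ vary in $K$. We have $x(0)=-\sum(u_j^2/u'_j)v_j$. With $q=u/u'$, the differential of this map is surjective exactly when
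\[ K+qK+q^2K=\CC^{d+3}. \]
The space $K$ contains all vectors of sum zero supported on one block. On a block of size at least $2$ the function $q$ is non-constant, so the left side contains all vectors supported there. It remains to see that $\langle\sigma^2,\sigma\sigma',\sigma'^2\rangle H^0(N)$ takes arbitrary values at the $s-r$ simple points. The exact sequence $0\to\cO^{2}\to N^{\oplus3}\to N^{\otimes3}\to0$ shows that this space has dimension $3\nu-2\geq s-r$. The points are general, so the claim follows.

We get a free curve of degree at most $d$ with multiplicities at least $m_i$. By Lemma \ref{lem:glue} we can add general lines and lower the multiplicities to reach $\beta$.
\end{proof}

\subsection{Filling the region}

Let $\beta$ be admissible, with $\eps>0$ and $m_s>0$. Put $T_i=m_{i+1}+\dots+m_s$. Then
\[ \kappa_i=2T_i-(n+1-i)\eps,\qquad c_0(\beta)=T_{n+1}-\eps\geq0. \]
If $\lambda$ has degree $d-(n-1)a$ and excess $\eps-2a$, then $\beta-\lambda=a\alpha_0+\sum_{i\geq1}k_i\alpha_i$ with
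\begin{equation}\label{eq:k}
k_i=T_i-T_i(\lambda)-a\max(n+1-i,0).
\end{equation}
By Proposition \ref{prop:step} we can apply Lemma \ref{lem:kac} to the set of $\Gamma$-free classes.

\begin{prop}\label{prop:even}
If $\eps$ is even, then $\beta$ is $\Gamma$-free.
\end{prop}

\begin{proof}
Write $\eps=2a$ and take $\lambda=\frac\kappa2\ell$. For $1\leq i\leq n-2$ we have $k_i=\kappa_i/2>0$. For $i=n-1,n$ we have $k_i>0$ because $T_i>T_{n+1}\geq2a$. For $n+1\leq i<s$ we have $k_i=T_i>0$. So the support of $\beta-\lambda$ is the whole tree, and $c_1(\lambda)>0$.
\end{proof}

\begin{prop}\label{prop:odd}
If $\eps\geq3$ is odd and $s\geq\frac{3n}2+2$, then $\beta$ is $\Gamma$-free.
\end{prop}

\begin{proof}
Write $\eps=2a+3$. Let $r$ be the number of $i\leq n-2$ with $m_i\geq a+2$, and put
\[ r'=\max(r,1),\qquad s'=\Big\lceil\frac{3n+5-r'}2\Big\rceil,\qquad x=T_r-(n+1-r)a-(s'-r). \]
Then $n+4\leq s'\leq s$. From $\kappa_r\geq2$ we get $x\geq\frac{3n+5-r}{2}-s'$. So $x\geq0$, and $x\geq1$ if $r=0$.

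Let $\lambda$ have degree $d-(n-1)a$ and multiplicities $(m_1-a,\dots,m_r-a,1^{s'-r})$, with $x$ added to the first entry. It has excess $3$, and exactly $r'$ of its multiplicities exceed $1$. It is reduced, since $c_0(\lambda)=s'-n-4$. It is $\Gamma$-free by Lemma \ref{lem:base}. By \eqref{eq:k},
\[ k_i=\begin{cases}x&1\leq i\leq r,\\ x+\sum_{r<j\leq i}(a+1-m_j)&r<i\leq n+1,\\ T_i-\max(s'-i,0)&n+1\leq i<s.\end{cases} \]
The first and third expressions are non-negative, and so is the second if $r<n-2$. If $r=n-2$, then $s'=n+4$. For $n-1\leq i\leq n+1$ we then use $T_i\geq(n+1-i)+\eps$ in \eqref{eq:k}, and get $k_i\geq2a-a(n+1-i)\geq0$.

Let $J$ be a component of the support of $\beta-\lambda$ that is not Dynkin. It contains the branch vertex $n+1$ and the vertex $0$. If $s'>n+4$, then $c_0(\lambda)>0$. If $s>s'$, then $k_i>0$ for $n+1\leq i\leq s'$, so $J$ contains $s'$, and $c_{s'}(\lambda)=1$. If $s=s'=n+4$, then $r'\in\{n-3,n-2\}$, and the vertices $0,n-2,\dots,n+3$ form the diagram $E_7$. So $J$ contains $n-3$ and $n-2$, and $c_{r'}(\lambda)>0$. Thus Lemma \ref{lem:kac} applies in every case.
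\end{proof}

\subsection{All dimensions}\label{S:end}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
If $\eps\leq0$, then $\beta$ is a sum of lines through at most one point, and Lemma \ref{lem:glue} applies. So assume $\eps>0$.

Suppose that $\eps$ is even, or that $\eps\geq3$ and $s\geq\frac{3n}2+2$. For even $n$, use Propositions \ref{prop:even} and \ref{prop:odd}. For odd $n$, consider $(d+m_0;m_0,m_1,\dots,m_s)$ in dimension $n+1$, with $m_0$ large. This class has the same excess, and its $\kappa_{i+1}$ equals $\kappa_i(\beta)$, so it is admissible. Also $s\geq\frac{3n}2+2$ implies $s+1\geq\frac{3(n+1)}2+2$, as $n$ is odd. So this class is free, and $\beta$ is free by Lemma \ref{lem:proj}.

Next suppose that $\eps$ is odd and $\kappa_i\geq n+1-i$ for $0\leq i\leq n-2$. Appending a multiplicity $1$ makes the excess even and lowers $\kappa_i$ by $n-1-i$. The new class is admissible and hence free. So $\beta$ is free by Lemma \ref{lem:glue}. This proves (c).

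These inequalities also hold in the two cases left for (b). If $\eps=1$, then $d-m_1-\dots-m_i\geq n+1-i$ gives them. If $\eps$ is odd and $s\leq n+3$, then $m_{n+2}+m_{n+3}\geq\eps$. So $2m_j\geq\eps+1$ for $j\leq n+1$, and
\[ \kappa_i\geq(n+1-i)(\eps+1)-(n-1-i)\eps\geq n+1-i.\qedhere \]
\end{proof}

\section{Applications}

\subsection{Balanced normal bundles}

\begin{proof}[Proof of Corollary \ref{cor:icurves}]
A free curve with $\kappa=2$ has $f^*T_X\cong\cO(2)\oplus\cO^{n-1}$. So it is the same thing as an immersed rational curve with trivial normal bundle. Blowing up a smooth point of the curve twists the normal bundle by $\cO(-1)$. Hence $\beta$ contains a curve as in the statement exactly when $(d;m_1,\dots,m_s,1^i)$ is free of anticanonical degree $2$.

Consider a reduced class with $\kappa=2$. If $\eps\leq0$, it is $\ell$. Otherwise $\kappa_j=2+\sum_{l\leq j}(\eps-2m_l)$, so it is admissible exactly when $2m_1\leq\eps$. If $n$ is even, then $2d-(n-1)\eps=2$ forces $\eps$ to be even. If $n=3$, the exceptional range is empty. So Theorem \ref{thm:main} gives the criterion. For $i\geq1$ the curve is very free, and its general deformation is an embedding \cite[II.3.14]{Kol}.
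\end{proof}

\begin{ex}
For $n=4$ the class $(31;6^8,3)$ is reduced, with $\kappa=2$ and $\eps=20$, so it is free. Thus there is a rational curve of degree $31$ in $\PP^4$ with multiplicities $6^8,3,1$ at ten general points. The expected dimension of this problem is $0$.

For $n=3$ the classes $(6;2,1^9)$ and $(6;3,1^8)$ are both reduced, with $\kappa=2$ and $\eps=5$. The first is free and the second is not.
\end{ex}

\subsection{Multiples of a class}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
By Theorem \ref{thm:main}(a) we may assume that a multiple of $\beta$ is admissible. Then $\beta$ is reduced, and either $\eps\leq0$ or $\kappa_i\geq1$ for $0\leq i\leq n-2$. So $2\beta$ is admissible with even excess, and it is free by Theorem \ref{thm:main}(b).
\end{proof}

\end{document}
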